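\documentclass[12pt]{article}

\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}
\usepackage{amssymb,amsmath}
\usepackage{times}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}{\noindent {\bf Proof:}}{$\Box$ \vspace{2 ex}}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\F{{\mathbb F}}

\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sym}{Sym}

\title{Rational orbits and Prym varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\tableofcontents

\section{Introduction}

Let $k$ be a field of characteristic different from $2$, let $W$ be the split orthogonal space over $k$ of dimension $N=2n+1\geq 3$ and determinant $(-1)^n$, and let $G=\SO(W)$. This group acts by conjugation on the space $\Sym^2(W)$ of self-adjoint operators and on the space $\wedge^2(W)$ of skew self-adjoint operators. In either representation $V$, the operators with a given separable characteristic polynomial $f(x)$ form a variety $V_f$, which is a single orbit over a separable closure of $k$. Bhargava and Gross \cite{BG} showed that the $G(k)$-orbits on $V_f(k)$ are indexed by the kernel of a map of pointed sets
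$$\gamma: H^1(k,G_T)\longrightarrow H^1(k,G),$$
where $G_T$ is the stabilizer of a distinguished operator. For $V=\Sym^2(W)$, they proved that
\begin{equation}\label{old}
J_d(k)/2J_d(k)\ \subset\ \ker\gamma
\end{equation}
for every $d\in k^*$, where $J_d$ is the Jacobian of the curve $dy^2=f(x)$ \cite[Proposition~6, Remark~7]{BG}.

These subgroups can miss most of the orbits. As an example, take $k=\R$ and suppose that all roots of $f$ are real. There are then $\binom{2n+1}{n}$ orbits, while the two groups $J_{\pm1}(\R)/2J_{\pm1}(\R)$ each have order $2^n$. When $n=2$ they account for at most seven of the ten orbits, and the proportion tends to zero as $n$ grows.

In this paper, we replace the inclusion (\ref{old}) by an equality, valid over every $k$ and for both representations. We use smooth affine plane curves $F(x,y)=0$ with $F(x,0)=f(x)$, which look like $x^{N}=dy^b$ at infinity and are stable under $(x,y)\mapsto(x,-y)$ in the case of $\Sym^2(W)$, and under $(x,y)\mapsto(-x,-y)$ in the case of $\wedge^2(W)$. We call them {\it $f$-curves of level $b$}; the precise definition is in \S3. Those of level $2$ are the curves $dy^2=f(x)$. The Prym variety $P_F$ of an $f$-curve has a descent homomorphism $\delta_F:P_F(k)\rightarrow H^1(k,G_T)$, which is the usual $2$-descent map when $b=2$. Put
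\begin{equation}\label{b0}
b_0=2n\quad\mbox{for }\Sym^2(W),\qquad b_0=2\lfloor n/2\rfloor+1\quad\mbox{for }\wedge^2(W).
\end{equation}
We will prove the following.
\begin{itemize}
\item
The image of $\delta_F$ lies in the kernel of $\gamma$ for every $f$-curve, and every orbit arises in this way. More precisely (Theorems~\ref{inclusion} and \ref{main}),
\begin{equation}\label{new}
\ker\gamma\ =\bigcup_{{\rm level}(F)\,\leq\, b_0}\delta_F(P_F(k)).
\end{equation}
\item
The bound $b_0$ is optimal for every $n$ and for both representations, already over $\Q$ (Proposition~\ref{sharp}). For $\Sym^2(W)$, any algebraic family of classes which gives exactly the kernel of $\gamma$ over all extension fields needs $n(n+1)/2$ parameters (Proposition~\ref{parameters}).
\item
For $\Sym^2(W)$ and $n\leq 3$, the variety $V_f$ is rational, so the orbits can also be listed by free parameters (Proposition~\ref{small}). For $n\geq 6$ this is impossible in general, and the field $k(V)$ is not even stably rational over $k(V)^G$ (Theorem~\ref{large}).
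\end{itemize}
The last of these results is not a complete classification. We prove rationality for $n=4$ only when $f$ has a root in $k$, and we do not know the answer for $n=5$.

The inclusion (\ref{old}) is the starting point for the count of $2$-Selmer elements in \cite{BG2}. Its geometry was developed by Wang \cite{Wa}, and Thorne \cite{T2} gave another construction of the orbits. Laga and Thorne \cite{LT} have attached explicit isotropic subspaces to the points of the Jacobian; Theorem~\ref{inclusion} does the same at every level. Analogues of (\ref{old}) for the stable involutions of types $A$, $D$, $E$ were conjectured by Thorne \cite{T1} and proved by Laga \cite{L1}. For other gradings, including one in which Prym surfaces appear, see \cite{L2} and \cite{LR}. These works embed a descent group in the set of orbits, whereas our concern is to account for all of the orbits.

The dictionary between ideal classes and matrices over $k[y]$ that we use is the theory of spectral curves \cite{BNR}. It runs parallel to the description of orbits over $\Z$ in \cite[\S9]{BG}. Prym varieties attached to the pencil spanned by a symmetric and a skew-symmetric matrix are familiar from the motion of a rigid body \cite{AvM}. The rationality of $k(V)$ over $k(V)^G$ was studied for adjoint representations by Colliot-Th\'el\`ene, Kunyavski\u{\i}, Popov, and Reichstein \cite{CKPR}. In characteristic zero, their results show that it holds for $\wedge^2(W)$ exactly when $n\leq 2$, the obstruction being the unramified Brauer group. For $\Sym^2(W)$ we use Newton polytopes instead. A related failure of rationality, for twisted moduli spaces of points on a line, was found by Florence and Reichstein \cite{FR}.

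\section{Orbits and orthogonal spaces}

We treat the two representations together. Fix a sign $\epsilon=\pm1$, write $T^*$ for the adjoint of $T$, and let
$$V=\{T:W\rightarrow W:\ T^*=\epsilon T\}.$$
Thus $V=\Sym^2(W)$ if $\epsilon=1$, and $V=\wedge^2(W)$ if $\epsilon=-1$. Let $f\in k[x]$ be monic and separable of degree $N$, with $f(\epsilon x)=\epsilon f(x)$. We write $k^s\subset k^a$ for a separable and an algebraic closure of $k$.

Let $L=k[x]/(f(x))$, let $\beta$ be the image of $x$, and let $\tau$ be the automorphism of $L$ with $\beta^\tau=\epsilon\beta$. Let $\ell(\lambda)$ be the coefficient of $\beta^{2n}$ when $\lambda\in L$ is written in the basis $1,\beta,\ldots,\beta^{2n}$. By Euler's formula, $\ell(\lambda)=\Tr_{L/k}(\lambda/f'(\beta))$. For a unit $\alpha$ of the fixed algebra $L^\tau$, let $L_\alpha$ denote the space $L$ with the non-degenerate symmetric bilinear form
$$\langle\lambda,\mu\rangle_\alpha=\ell(\alpha\lambda\mu^\tau).$$
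We say that an orthogonal space of dimension $N$ is {\it split} if it has an isotropic subspace of dimension $n$. Whether $L_\alpha$ is split depends only on the class of $\alpha$ in the group
$$H=(L^\tau)^*\big/\,k^*\cdot\{\lambda\lambda^\tau:\lambda\in L^*\},$$
which is killed by $2$. As $N$ is odd, each class has a representative whose norm to $k$ is a square, unique up to a factor $\lambda\lambda^\tau$. This identifies $H$ with the groups used in \cite[\S5]{BG}, and the results of that section can be stated as follows.

\begin{prop}[Bhargava--Gross]\label{orbits}
The set $V_f(k^s)$ is a single $G(k^s)$-orbit. For the distinguished operator in $V_f(k)$, we have $H^1(k,G_T)=H$, and the kernel of $\gamma$ consists of the classes $\alpha$ for which $L_\alpha$ is split. These classes are in bijection with the $G(k)$-orbits on $V_f(k)$. The orbit of an operator corresponds to $\alpha$ when some similitude $L_\alpha\rightarrow W$ carries multiplication by $\beta$ to that operator.
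\end{prop}

By a {\it flag} in $W$ we will always mean a chain of subspaces $W_0\subset W_1\subset\cdots\subset W_{2n}$ with $\dim W_i=i+1$ and $\langle W_i,W_j\rangle=0$ for $i+j<2n$. We put $W_i=0$ for $i<0$ and $W_i=W$ for $i>2n$. Then $W_i^\perp=W_{2n-1-i}$. Hence, for any operator $T$ and any integer $b$,
\begin{equation}\label{band}
TW_i\subset W_{i+b}\ \mbox{ for all }i\quad\Longleftrightarrow\quad\langle TW_i,W_j\rangle=0\ \mbox{ for }i+j<2n-b.
\end{equation}

\section{Plane curves with an involution}

Let $b$ be a positive integer which is prime to $N$ and satisfies $(-1)^b=\epsilon$. Give the monomial $x^iy^j$ the weight $bi+Nj$. An {\it $f$-curve of level $b$} is a polynomial
\begin{equation}\label{shape}
F(x,y)=x^N-dy^b+(\mbox{terms of weight}<bN),\qquad d\in k^*,
\end{equation}
such that
\begin{equation}\label{symmetry}
F(x,0)=f(x),\qquad F(\epsilon x,-y)=\epsilon F(x,y),
\end{equation}
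and such that the affine curve $F=0$ is smooth. For $b=2$, these conditions say that $F=f(x)-dy^2$.

The ring $R=k[x,y]/(F)$ is free over $k[y]$ with basis $1,x,\ldots,x^{2n}$, and $R/yR=L$. The monomials $x^iy^j$ with $i\leq 2n$ have distinct weights. Let $\deg r$ be the largest weight that occurs in a non-zero element $r$ of $R$. The associated graded ring $k[x,y]/(x^N-dy^b)$ is a domain, even over $k^a$. Hence $R$ is the Dedekind ring of functions on an open subset of a smooth, projective, geometrically connected curve $C$, and $\deg$ is the order of pole at a $k$-rational point $\infty$. This is the only point at infinity, because $\deg y=N=[k(C):k(y)]$. It follows that $R^*=k^*$ and $\deg r=\dim R/rR$. Counting the gaps in the semigroup generated by $b$ and $N$, we find that $C$ has genus
$$g=n(b-1).$$

The involution $\iota(x,y)=(\epsilon x,-y)$ of $C$ induces $\tau$ on $L$. It has $N+1$ fixed points if $\epsilon=1$ and two if $\epsilon=-1$, one of which is $\infty$. Let $\pi:C\rightarrow D$ be the quotient map and let $g'$ be the genus of $D$. By the Hurwitz formula, $g=2g'+n$ in the first case and $g=2g'$ in the second. Since $\pi$ is ramified, the kernel of $1+\iota$ on the Jacobian of $C$ is an abelian variety of dimension $g-g'$ \cite[\S3]{Mu}. This is the Prym variety $P_F$. Its dimension is $nb/2$ if $\epsilon=1$, and $n(b-1)/2$ if $\epsilon=-1$.

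The group of $k$-points of the Jacobian is the ideal class group of $R$. So a point of $P_F(k)$ is represented by an ideal $I\subset R$, which we may take prime to $y$, such that
$$II^\iota=aR$$
for some $a\in R$. Writing $\deg I=\dim R/I$, we have $\deg a=2\deg I$. The quotient $a^\iota/a$ is constant, so equals $\pm1$. An anti-invariant function has odd order at $\infty$, and hence $a^\iota=a$. The image $\bar a$ of $a$ in $L$ is therefore a unit of $L^\tau$. Its class in $H$ depends only on the ideal class of $I$, and we obtain a homomorphism
$$\delta_F:P_F(k)\longrightarrow H,\qquad [I]\mapsto \bar a.$$
When $b=2$, we have $P_F=J_d$, and the ideal $(u(x),y-v(x))$ of a divisor in Mumford form is sent to $u(\beta)$. This is the $2$-descent map, with image $J_d(k)/2J_d(k)$ \cite{Sc}.

We now lift the orthogonal space attached to $\delta_F([I])$ to $k[y]$. Let $\ell:k(C)\rightarrow k(y)$ be the $k(y)$-linear map which takes the coefficient of $x^{2n}$, and define
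\begin{equation}\label{pairing}
h(s,s')=\ell(s\,s'^{\,\iota}/a)\in k[y]\qquad(s,s'\in I).
\end{equation}
Since $I$ is prime to $y$, we have $I/yI=L$. The reduction of $h$ modulo $y$ is the form $\langle\;,\,\rangle_\alpha$ with $\alpha=\bar a^{-1}$, and $\alpha$ also represents $\delta_F([I])$. The monomial $x^{2n}y^m$ has weight $2nb+mN$, so for $r\in R$ we have
\begin{equation}\label{vanish}
\ell(r)=0\ \mbox{ if }\deg r<2nb,\qquad \ell(r)\in k\ \mbox{ if }\deg r<2nb+N.
\end{equation}

For each residue class modulo $N$, choose an element of $I$ whose degree lies in that class and is as small as possible. Number these elements $s_0,\ldots,s_{2n}$ in order of increasing degree, and put $w_i=\deg s_i-\deg I$. Then $s_is_j^\iota/a$ has degree $w_i+w_j$.

\begin{lemma}\label{weights}
The elements $s_i$ form a basis of $I$ over $k[y]$, and $w_i+w_{2n-i}=2nb$ for all $i$.
\end{lemma}

\begin{proof}
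Every degree that occurs in $I$ is the degree of exactly one of the elements $y^ms_i$, so these form a basis of $I$ over $k$. The codimension of $I$ is the number of degrees that occur in $R$ but not in $I$. Counting these in each residue class gives
$$N\deg I=\sum_{i=0}^{2n}\deg s_i-\sum_{i=0}^{2n}\deg x^i,\qquad\mbox{that is,}\qquad\sum_{i=0}^{2n} w_i=Nnb.$$
The matrix $(h(s_i,s_j))$ is non-singular modulo $y$. Hence there is a permutation $\sigma$ with $h(s_i,s_{\sigma(i)})\neq0$ for all $i$, and (\ref{vanish}) gives $w_i+w_{\sigma(i)}\geq 2nb$. The sum of these $N$ inequalities is an equality, so each of them is an equality. As the $w_i$ are strictly increasing, we must have $\sigma(i)=2n-i$.
\end{proof}

\begin{theorem}\label{inclusion}
For every $f$-curve $F$ of level $b$, the subgroup $\delta_F(P_F(k))$ of $H^1(k,G_T)$ lies in the kernel of $\gamma$. If the orbit of an operator $T$ corresponds to an element of this subgroup, then there is a flag in $W$, defined over $k$, with $TW_i\subset W_{i+b}$ for all $i$.
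\end{theorem}

\begin{proof}
The $w_i$ are distinct integers, so Lemma~\ref{weights} gives
$$w_i+w_j\leq 2nb-(2n-i-j)\qquad\mbox{for }i+j\leq 2n.$$
By (\ref{vanish}), we have $h(s_i,s_j)=0$ for $i+j<2n$, and $h(xs_i,s_j)=0$ for $i+j<2n-b$. The first identity shows that the images of $s_0,\ldots,s_i$ span the terms of a flag in $L_\alpha$. In particular $L_\alpha$ is split, so $\alpha\in\ker\gamma$. The second identity, together with (\ref{band}), gives the last assertion.
\end{proof}

\section{Every orbit comes from a Prym variety}

In this section we fix an operator $T\in V_f(k)$, and take $b$ to be the integer $b_0$ defined in (\ref{b0}). It is prime to $N$, it is less than $N$, and $(-1)^b=\epsilon$. We will look for an $f$-curve of the form $\det(x-T-yS)$.

Let $\mathcal X$ be the variety of flags which satisfy $TW_i\subset W_{i+b}$ for all $i$, and $TW_i\not\subset W_{i+b-1}$ for $0\leq i\leq 2n-b$. The second condition says that $\langle TW_i,W_j\rangle\neq0$ whenever $i,j\geq0$ and $i+j=2n-b$.

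\begin{lemma}\label{flags}
The variety $\mathcal X$ is an open subset of a $k$-rational variety.
\end{lemma}

\begin{proof}
If $\epsilon=1$, then $b=2n$ and $\mathcal X$ is open in the variety of all flags.

Suppose that $\epsilon=-1$. A flag is determined by the maximal isotropic subspace $X=W_{n-1}$ and the chain $W_0\subset\cdots\subset W_{n-1}$ inside it. The form $\omega(v,v')=\langle Tv,v'\rangle$ is alternating. If $n$ is even, then $2n-b=n-1$, and our conditions say that $\omega$ is non-degenerate on $X$ and that the chain is self-dual for $\omega$. If $n$ is odd, then $2n-b=n$. The conditions now say that $W_0$ is the radical of $\omega$ on $X$, that the chain induced on $X/W_0$ is self-dual for $\omega$, and that $\langle TW_0,W_n\rangle\neq0$.

In both cases $X$ runs through the open subset of the orthogonal Grassmannian where $\omega|_X$ has rank $2\lfloor n/2\rfloor$. A self-dual chain in a symplectic space is obtained by choosing a line, then a line in the symplectic reduction by that line, and so on. Hence $\mathcal X$ is open in a tower of projectivized vector bundles over an open subset of the Grassmannian, which is rational because $W$ is split.
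\end{proof}

Let $\mathcal Y\rightarrow\mathcal X$ be the vector bundle whose fiber at a flag consists of the operators $S$ with
$$S^*=-\epsilon S,\qquad SW_i\subset W_{i+b-N}\ \mbox{ for all }i.$$
To a point of $\mathcal Y$ we attach
$$\Phi(y)=T+yS,\qquad F(x,y)=\det(x-\Phi(y)).$$
Since $\Phi(y)^*=\epsilon\Phi(-y)$, the polynomial $F$ satisfies (\ref{symmetry}). In a basis adapted to the flag, the entry of $x-\Phi(y)$ in row $j$ and column $i$ involves only monomials of weight at most $b+i-j$. So every term of $F$ has weight at most $bN$. The only monomials of weight $bN$ are $x^N$ and $y^b$, so $F$ has the form (\ref{shape}), except that $d$ may vanish.

\begin{lemma}\label{nonempty}
The points of $\mathcal Y$ at which $F$ is an $f$-curve of level $b$ form a non-empty open subset.
\end{lemma}

\begin{proof}
At least one of $N$ and $b$ is non-zero in $k$. So where $d\neq0$, the polynomial $x^N-dy^b$ and its partial derivatives generate an ideal containing powers of both $x$ and $y$. The scheme $F=F_x=F_y=0$ is therefore finite over this part of $\mathcal Y$, and its image is closed. This proves that the subset is open.

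To prove that it is non-empty, we may assume that $k=k^a$. We first exhibit one $f$-curve of level $b$. Let $e=2$ if $\epsilon=1$ and $e=1$ if $\epsilon=-1$, and take
$$F=f(x)-c(y^b+y^e),\qquad c\in k^*.$$
The polynomials $f(x)$ and $y^b+y^e$ have finitely many critical points, and the critical values of $f$ are non-zero. Hence this curve is smooth for all but finitely many $c$. Fix such a $c$, and use the notation of \S3.

We claim that some point $[I]$ of $P_F(k)$ has $w_0\geq g$. This is clear if $g=0$. Otherwise, suppose that $w_0\leq g-1$. The integral ideal $s_0I^{-1}$ has degree $w_0$. Adding a multiple of $\infty$ to its divisor, we obtain an effective divisor $E$ of degree $g-1$ which determines $[I]$. The function $s_0s_0^\iota/a$ on $D$ shows that $\pi_*E$ lies in the linear system $|(g-1)\pi(\infty)|$. As $g-1\geq 2g'-1$, this system has dimension $g-1-g'$. The map $\pi_*$ on effective divisors is finite, so the classes with $w_0\leq g-1$ lie in a subvariety of dimension less than $g-g'=\dim P_F$. This proves the claim.

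For such an ideal $I$, Lemma~\ref{weights} gives $w_{2n}\leq 2nb-g=g+2n$, and so
$$w_i=g+i\qquad(0\leq i\leq 2n).$$
Then $w_i+w_j<2nb+N$, and all the $h(s_i,s_j)$ are constant by (\ref{vanish}). Thus the $k$-span $W'$ of the $s_i$ is an orthogonal space, we have $I=W'[y]$, and $h(v,v')=\langle v(y),v'(-y)\rangle$. The spans $W_i'$ of $s_0,\ldots,s_i$ form a flag, as in the proof of Theorem~\ref{inclusion}.

Write $xs_i$ in the basis $y^ms_j$. Comparing degrees, we see that only terms with $j+mN\leq i+b$ occur, and that the term with $j+mN=i+b$ does occur. Since $i+b<2N$, multiplication by $x$ on $W'[y]$ has the form $T'+yS'$, where
$$T'W'_i\subset W'_{i+b},\qquad S'W'_i\subset W'_{i+b-N},$$
and $T'W_i'\not\subset W'_{i+b-1}$ for $0\leq i\leq 2n-b$. The identity $h(xs,s')=\epsilon h(s,xs')$ gives $T'^*=\epsilon T'$ and $S'^*=-\epsilon S'$. The characteristic polynomial of $T'+yS'$ is $F$, so that of $T'$ is $f$. By Proposition~\ref{orbits}, there is an isometry $W'\rightarrow W$ carrying $T'$ to $T$. It carries the flag and $S'$ to the required point of $\mathcal Y$.
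\end{proof}

We can now prove our main result.

\begin{theorem}\label{main}
Let $V$ be either $\Sym^2(W)$ or $\wedge^2(W)$. The kernel of $\gamma$ is the union of the subgroups $\delta_F(P_F(k))$, as $F$ runs through the $f$-curves over $k$ of level at most $b_0$. If $k$ is infinite, the curves of level exactly $b_0$ suffice.
\end{theorem}

\begin{proof}
By Theorem~\ref{inclusion}, the union is contained in the kernel. If $k$ is finite, Lang's theorem shows that $H$ is trivial for $\epsilon=-1$ and equal to $J_1(k)/2J_1(k)$ for $\epsilon=1$ \cite[\S7.1]{BG}. So the single curve $y=f(x)$, respectively $y^2=f(x)$, gives every class.

Suppose that $k$ is infinite, and let $T\in V_f(k)$. By Lemmas~\ref{flags} and \ref{nonempty}, there is a $k$-point of $\mathcal Y$ at which $F=\det(x-\Phi(y))$ is an $f$-curve of level $b_0$. Letting $x$ act as $\Phi(y)$ makes $W[y]$ a torsion-free $R$-module of rank one. We identify it with an ideal $I\subset R$ prime to $y$. The pairing
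$$h'(v,v')=\langle v(y),v'(-y)\rangle$$
on $W[y]$ is perfect, and satisfies $h'(rv,v')=h'(v,r^\iota v')$ for $r\in R$. Extend it to $I\otimes k(y)=k(C)$. The non-zero $k(y)$-linear form $s\mapsto h'(s,1)$ is equal to $s\mapsto\ell(s/a)$ for some $a\in k(C)^*$, and then
$$h'(s,s')=h'(s\,s'^{\,\iota},1)=\ell(s\,s'^{\,\iota}/a).$$
The ring $R$ is its own dual for the pairing $\ell(rr')$, since the matrix $(\ell(x^{i+j}))$ has determinant $\pm1$. So the dual of $I^\iota$ is $(I^\iota)^{-1}$, and the perfectness of $h'$ says that $II^\iota=aR$. Thus $[I]$ is a point of $P_F(k)$, and $h'$ is the pairing (\ref{pairing}). Reducing modulo $y$, we obtain an isometry between $L_{\bar a^{-1}}$ and $W$ which carries $\beta$ to $T$. Hence the orbit of $T$ corresponds to $\delta_F([I])$.
\end{proof}

\begin{remark}{\em
Let $k$ be a global field. By \cite[\S7.4]{BG}, the $2$-Selmer group of each $J_d$ lies in the kernel of $\gamma$. So every Selmer class, including one with non-trivial image in the Tate--Shafarevich group, is the descent class of a $k$-rational point on a Prym variety $P_F$ of dimension $n^2$.}
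\end{remark}

\section{Lower bounds}

The flag constructed in Theorem~\ref{inclusion} shows that curves of smaller level do not suffice.

\begin{prop}\label{sharp}
\begin{enumerate}
\item[{\rm(a)}] For every $n$ and for both representations, there is an orbit over $\Q$ with separable characteristic polynomial $f$ which does not come from any $f$-curve of level $b<b_0$.
\item[{\rm(b)}] For $\Sym^2(W)$, and for every $k$ and every $f$, there is such an orbit over the field $k^a(t_1,\ldots,t_n)$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that the orbit of $T$ comes from a curve of level $b<b_0$, and take a flag as in Theorem~\ref{inclusion}. If $\epsilon=1$, then (\ref{band}) shows that a vector $v$ spanning $W_0$ satisfies
\begin{equation}\label{common}
\langle v,v\rangle=\langle Tv,v\rangle=0.
\end{equation}
If $\epsilon=-1$, then $1\leq b\leq n-1$ and $\langle TW_1,W_{n-1}\rangle=0$. So the alternating form $\langle Tv,v'\rangle$ has a radical of dimension at least $2$ on the maximal isotropic subspace $W_{n-1}$.

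Over $\Q$, write $W$ as the orthogonal sum of $\langle1\rangle^{n+1}$ and $\langle-1\rangle^n$. For $\epsilon=1$, let $T$ be diagonal with distinct eigenvalues, positive on the first summand and negative on the second. Then $\langle Tv,v\rangle$ is positive definite, and (\ref{common}) has no non-zero solution.

For $\epsilon=-1$, let $T_0$ be a skew self-adjoint operator which is invertible on the summand of even dimension and zero on the other. Both summands are definite, so a real isotropic subspace $X$ of dimension $n$ projects injectively to the even summand, with image of codimension at most $1$. Hence the radical of $\langle T_0v,v'\rangle$ on $X$ has dimension at most $1$. The set of such $X$ is compact, so the same holds for every operator $T$ close to $T_0$. We may choose $T$ to be rational with separable characteristic polynomial. This proves (a).

For (b), write $W$ over $k^a(t_1,\ldots,t_n)$ as the orthogonal sum of the planes $\langle t_i,t_i\rangle$ and the line $\langle1\rangle$. Let $T$ be diagonal, with the roots of $f$ as its entries. Suppose that $v\neq0$ satisfies (\ref{common}) and has polynomial coordinates. Consider the lexicographically largest monomial which occurs in one of the $N$ terms of $\langle v,v\rangle$. The parities of its exponents determine the summand in which it occurs, and this must be a plane, as the monomial has to cancel. Its coefficients $c,c'$ in the two terms satisfy $c+c'=0$ and $\rho c+\rho'c'=0$, where $\rho\neq\rho'$ are roots of $f$. Hence $c=c'=0$, a contradiction.
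\end{proof}

There is also a lower bound which does not depend on our choice of curves. For the rest of the paper we take $V=\Sym^2(W)$. We write $A=(\Res_{L/k}\mu_2)_{{\rm Nm}=1}$ for the stabilizer of the distinguished operator, and $\mathcal G$ for the Grassmannian of isotropic subspaces of dimension $n$ in $W$. The finite group scheme $A$ acts faithfully on $\mathcal G$, so it acts freely on a dense open subset $\mathcal G^\circ$.

An $A$-torsor over a $k$-variety $Z$ gives a map $Z(K)\rightarrow H^1(K,A)$ for every extension $K$ of $k$.

\begin{prop}\label{parameters}
Suppose that, for every infinite extension field $K$ of $k$, the image of $Z(K)$ is equal to the kernel of $\gamma$ over $K$. Then $\dim Z\geq n(n+1)/2$. This bound is attained.
\end{prop}

\begin{proof}
We use Karpenko's computation of the canonical dimension of $\SO_{2n+1}$ \cite{Ka}, in the following form. There is an orthogonal space $U$ of dimension $N$ over an extension $K$ of $k^a$ with this property: if $K'$ is the function field of the Grassmannian of $n$-dimensional isotropic subspaces of $U$, then every intermediate field of $K'/K$ which splits $U$ has transcendence degree $n(n+1)/2$ over $K$.

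Since $f$ factors completely over $K$, we have $U\cong L_\alpha$ for some $\alpha$. Over $K'$, the class of $\alpha$ lies in the kernel of $\gamma$, so it is the image of a point $z\in Z(K')$. Let $K''$ be the algebraic closure of $K(z)$ in $K'$. The map $H^1(K'',A)\rightarrow H^1(K',A)$ is injective, so $\alpha$ is already the image of $z$ over $K''$. Hence $K''$ splits $U$, and its transcendence degree over $K$ is at most $\dim Z$.

For the last assertion, take the torsor $\mathcal G^\circ\rightarrow Z=\mathcal G^\circ/A$. A class $\alpha$ lies in the image of $Z(K)$ exactly when the twist of $\mathcal G^\circ$ by $\alpha$ has a $K$-point. This twist is a dense open subset of the orthogonal Grassmannian of $L_\alpha$. For $K$ infinite, it has a $K$-point exactly when $L_\alpha$ is split.
\end{proof}

\section{Rational parametrizations}

We now ask whether the orbits on $\Sym^2(W)$ can be listed by free parameters. Recall that a variety is {\it retract rational} if the identity map of a dense open subset factors through an open subset of an affine space. Rational and stably rational varieties have this property. When $k$ is infinite, every $G(k)$-orbit is Zariski dense in $V_f$. So if $V_f$ is retract rational, there is a morphism from an open subset of an affine space to $V_f$ whose values at $k$-points meet every orbit.

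\subsection{Small values of $n$}

\begin{prop}\label{small}
The variety $V_f$ is rational over $k$ if $n\leq 3$, or if $n=4$ and $f$ has a root in $k$. In particular, $k(V)$ is purely transcendental over $k(V)^G$ for $n\leq3$.
\end{prop}

\begin{proof}
Let $Q\subset G$ be the stabilizer of a $k$-point of $\mathcal G$. The map
$$V_f=G/A\longrightarrow Q\backslash G/A=\mathcal G/A$$
is a $Q$-torsor over $\mathcal G^\circ/A$. The group $Q$ is an extension of $\GL_n$ by a split unipotent group. So this torsor is generically trivial, and $Q$ is a rational variety, of dimension $n(3n+1)/2\geq 2n$. It therefore suffices to show that $(\mathcal G/A)\times\mathbb P^{2n}$ is rational.

Identify $W$ with $L_1$. Let $\mathbb T=(\Res_{L/k}\mathbb G_m)/\mathbb G_m$, which is open in $\mathbb P(L)$ and has $\mathbb T[2]=A$. Let $Z$ be the variety of pairs $(\alpha,X)$, where $\alpha\in\mathbb T$ and $X\subset L$ is a subspace of dimension $n$ on which the form $\Tr(\alpha\lambda\mu)$ vanishes. The map
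$$(X,\lambda)\mapsto(\lambda^{-2}/f'(\beta),\,\lambda X)$$
identifies $(\mathcal G\times\mathbb T)/A$ with $Z$. Since $A$ acts linearly on $L$, the quotient $(\mathcal G^\circ\times L)/A$ is a vector bundle over $\mathcal G^\circ/A$. Hence $Z$ is geometrically irreducible and birational to $(\mathcal G/A)\times\mathbb P^{2n}$.

Suppose that $n\leq 3$, so that $n(n+1)/2<N$. For fixed $X$, the condition on $\alpha$ is linear. So the open subset of $Z$ where multiplication $\Sym^2(X)\rightarrow L$ is injective is open in a projectivized vector bundle over an open subset of the Grassmannian of $L$. It remains to see that it is non-empty. Over $k^a$, view $L$ as the algebra of functions on a set of $N$ general vectors in $n$-space, and let $X$ be the span of the coordinate functions. The squares of any $n(n+1)/2$ of these vectors form a basis of the symmetric square. Hence $\Sym^2(X)\rightarrow L$ is injective, and the $N$ squares satisfy a linear relation with no zero coefficient. These coefficients give $\alpha$.

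Finally, suppose that $n=4$ and $L=L'\times k$. Consider the pairs $(\alpha',X')$ defined in the same way for $L'$, with $\dim X'=3$ and $\Sym^2(X')\rightarrow L'$ injective. Since $6<8$, the preceding argument shows that they form a rational variety. A non-isotropic vector $v$ in the plane $X'^\perp/X'$ gives the point
$$\alpha=(\alpha',-\Tr(\alpha'v^2)),\qquad X=X'+k(v,1)$$
of $Z$. This identifies a dense open subset of a vector bundle of rank $2$ with the open subset of $Z$ where $X\not\subset L'$ and $\Sym^2(X\cap L')\rightarrow L'$ is injective. So $Z$ is rational.
\end{proof}

\subsection{A configuration of affine subspaces}

From now on $n\geq 6$. Put $r=n-2$ and $\Lambda=\Z^{r+1}$, and let $e_1,\ldots,e_{r+1}$ be the standard basis of $\overline\Lambda=\Lambda/2\Lambda$. Consider the following affine subspaces $B_1,\ldots,B_n$ of $\overline\Lambda$, which we call {\it blocks}:
\begin{itemize}
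\item the two planes $\{0,e_1,e_2,e_1+e_2\}$ and $\{0,e_3,e_4,e_3+e_4\}$;
\item the pair $\{e_1,e_3\}$, and the $r-3$ pairs of consecutive terms in the sequence $e_4,e_5,\ldots,e_r,e_2$;
\item the two singletons $\{e_1+e_2\}$ and $\{e_3+e_4\}$.
\end{itemize}
When $n=6$, the sequence is just $e_4,e_2$. Each $B_j$ is a coset of a linear subspace $U_j$, and the sizes of the blocks add up to $2n+2$.

Each point of the configuration lies in exactly two blocks. So there is a graph $\Theta$ whose vertices are the blocks and whose edges are the points. In this graph the two planes are joined by three disjoint paths, and each plane is joined to one singleton by a pendant edge.

If four distinct points of the configuration have sum zero, then they form one of the two planes. Indeed, no $e_i$ with $i\geq5$ can occur among them, and of the three non-zero points of a plane, either all occur or none does.

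\begin{lemma}\label{rigid}
Let $v\in\overline\Lambda$ be non-zero, and let $\chi_j:\overline\Lambda/\langle v\rangle\rightarrow\F_2$ be the characteristic function of the image of $B_j$. Suppose that $\sum m_j\chi_j=0$, with $m_j\in\F_2$. Then $m_j=0$ whenever $v\in U_j$. Moreover, the family $(B_j+m_jv)$ is, up to order, the image of the family $(B_j)$ under an affine automorphism of $\overline\Lambda$.
\end{lemma}

\begin{proof}
Call a point $p$ of the configuration {\it merged} if $p+v$ also belongs to the configuration. The relation says that $m_j$ takes the same value at the two ends of every unmerged edge of $\Theta$, and that the sum of the $m_j$ over the blocks which meet a merged pair $\{p,p+v\}$ is zero.

Suppose first that $v\in U_i$ for some $i$. By the observation on four points, $i$ is unique and the merged points are exactly the points of $B_i$. If $B_i$ is a pair, then $\Theta$ remains connected when this vertex is removed. So the other $m_j$ have a common value $m$, and the merged pair gives $m_i+m+m=0$. If $B_i$ is a plane, then removing it leaves two components: its singleton, with value $m'$, and the rest of the graph, with value $m$. The two merged pairs give $m_i+m+m=0$ and $m_i+m+m'=0$. In both cases $m_i=0$, all other $m_j$ equal $m$, and the whole family is translated by $mv$.

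Now suppose that $v$ lies in no $U_i$. Then there is at most one merged pair $\{p,p'\}$. If the $m_j$ are all equal, the family is again translated. If not, then $p$ and $p'$ are exactly the edges of $\Theta$ whose ends have different values. Every cycle contains an even number of such edges. So either they are the two pendant edges, or they lie on the same one of the three paths. After translating the whole family by $v$ if necessary, the only blocks which move are the two singletons in the first case, and the pairs between $p$ and $p'$ in the second.

In the first case, the singletons are interchanged. In the second, let $p=p_0,p_1,\ldots,p_l=p'$ be the successive edges along the path. They are basis vectors, and those with $0<i<l$ are among $e_5,\ldots,e_r$. The linear involution which sends $p_i$ to $p_{l-i}+v$ for $0<i<l$, and fixes the other basis vectors, carries the old family to the new one.
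\end{proof}

\subsection{Large values of $n$}

Let $K=k^a(t_1,\ldots,t_r)$, and let $u=t_{r+1}$ be one more variable. Write $t^p$ for the monomial with exponent $p\in\frac12\Lambda$, so that $K(u)$ is the fraction field $k^a(\Lambda)$ of the group ring $k^a[\Lambda]$. Let $\Lambda_j$ be the lattice of all $p\in\frac12\Lambda$ such that $2p$ reduces to an element of $U_j$. Then $k^a(\Lambda_j)=K_j(u)$, where $K_j$ is the extension of $K$, of degree $\#B_j$, generated by the square roots of the monomials in $t_1,\ldots,t_r$ with exponents in $U_j$. We have $K_n=K$. Put
$$L=K_1\times\cdots\times K_{n-1}.$$
This is an \'etale algebra of rank $2n+1$ over the infinite field $K$, so $L=K[x]/(f(x))$ for some monic separable $f$.

Call a tuple $(a_j)\in\prod_{j=1}^n K_j^*$ {\it hyperbolic} if the orthogonal sum of the forms $\Tr(a_j\lambda\mu)$ on the fields $K_j$ is hyperbolic. Call two tuples {\it equivalent} if $a_j'=c\lambda_j^2a_j$ with $c\in K^*$ and $\lambda_j\in K_j^*$. To $\alpha\in L^*$ we attach the tuple whose first $n-1$ entries are the components of $\alpha/f'(\beta)$, and whose last entry is the determinant of $L_\alpha$. Since $-1$ is a square, this gives a bijection between the kernel of $\gamma$ and the equivalence classes of hyperbolic tuples. We use the same terms over $K(u)$.

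The form attached to a monomial $a_j=t^{p_j}$ is easily found, using a basis of monomials with exponents representing $\Lambda_j/\Lambda$. If $p_j\notin\Lambda$, the basis breaks up into hyperbolic pairs. If $p_j\in\Lambda$, the basis is orthogonal and the form is
\begin{equation}\label{monomial}
\langle\, t^p:\ p\in\bar p_j+U_j\,\rangle,
\end{equation}
where $\bar p_j$ is the image of $p_j$ in $\overline\Lambda$. Here and below we ignore constants in $(k^a)^*$, which are squares. A diagonal form whose entries are monomials with distinct exponents modulo $2$ is anisotropic, as one sees from leading terms.

Call a tuple of monomials $(t^{p_j})$ {\it special} if every $p_j$ lies in $\Lambda$, and the family of cosets $(\bar p_j+U_j)$ is, up to order, the image of $(B_j)$ under an affine automorphism of $\overline\Lambda$. Lemma~\ref{rigid} applies to every such family. A total order on the group $\frac12\Lambda$ assigns a leading monomial to each non-zero rational function, and hence a {\it leading tuple} to each tuple. Whether the leading tuple is special depends only on the equivalence class. Indeed, an equivalence changes each $p_j$ by an element of $\Lambda$, and translates all of the cosets by the same vector.

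\begin{lemma}\label{newton}
Let $(a_j)$ be a hyperbolic tuple over $K(u)$. If its leading tuple is special for one total order, then it is special for every total order.
\end{lemma}

\begin{proof}
After an equivalence, we may assume that $a_j\in k^a[\Lambda_j]$. Let $\Delta$ be the Minkowski sum of the Newton polytopes of the $a_j$. The leading tuples correspond to the vertices of $\Delta$, and any two vertices are joined by a chain of edges. So it suffices to show that if one end of an edge is special, then so is the other.

Choose a homomorphism $\xi:\frac12\Lambda\rightarrow2\Z$ whose maximum on $\Delta$ is attained exactly on this edge. Let $\xi_j$ be its maximum on the exponents of $a_j$, and discard from $a_j$ all terms on which $\xi$ is smaller. The resulting tuple is still hyperbolic. To see this, adjoin a variable $\eta$, apply the field automorphism $t^p\mapsto\eta^{-\xi(p)}t^p$ to the original tuple, and multiply its $j$th entry by the square $\eta^{\xi_j}$. We obtain a form which is hyperbolic over $K(u,\eta)$ and unimodular over the local ring at $\eta=0$. Its reduction, which is the form attached to the new tuple, is therefore hyperbolic.

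We may thus assume that
$$a_j=t^{p_j}g_j(z),\qquad g_j\in k^a[z],\quad g_j(0)\neq0,$$
where $(t^{p_j})$ is special and $z=t^q$, with $q$ the primitive vector of $\frac12\Lambda$ pointing along the edge. Then $2q$ is primitive in $\Lambda$, and its image $v$ in $\overline\Lambda$ is non-zero. If $v\notin U_j$, then $q\notin\Lambda_j$, so $g_j$ is even. Define polynomials $\tilde g_j$ by
$$\tilde g_j(z^2)=g_j(z)\ \mbox{ if }v\notin U_j,\qquad \tilde g_j(z^2)=g_j(z)g_j(-z)\ \mbox{ if }v\in U_j,$$
and let $m_j$ be the degree of $\tilde g_j$. The exponents at the other end of the edge are
\begin{equation}\label{other}
p_j+2m_jq\ \mbox{ if }v\notin U_j,\qquad p_j+m_jq\ \mbox{ if }v\in U_j.
\end{equation}

Write $\Lambda=\Z\cdot 2q\oplus\Lambda'$, and identify $\Lambda'/2\Lambda'$ with $\overline\Lambda/\langle v\rangle$. Let $B_j'$ be the image of $\bar p_j+U_j$ in this quotient, and let $\chi_j$ be its characteristic function. For $c\in (k^a)^*$, the element $z^2-c$ is a uniformizer for a discrete valuation of $K(u)$, with residue field $k^a(\Lambda')$. Consider the second residue homomorphism on Witt groups at this valuation \cite[Ch.~IV, \S1]{MH}. We claim that it sends the form attached to $a_j$ to
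$${\rm ord}_c(\tilde g_j)\cdot\langle\,t^p:\ p\in B_j'\,\rangle.$$
If $v\notin U_j$, this holds because the form is (\ref{monomial}) scaled by $\tilde g_j(z^2)$. If $v\in U_j$, write $U_j=\langle v\rangle\oplus U'$. The form is then the tensor product of $\langle t^p:p\in\bar p_j+U'\rangle$ with the binary form $\Tr_{k^a(z)/k^a(z^2)}(g_j\lambda\mu)$. The binary form has determinant $z^2\tilde g_j(z^2)$, so its residue in the Witt group $\Z/2\Z$ of $k^a$ is the parity of ${\rm ord}_c(\tilde g_j)$. This proves the claim.

Since the tuple is hyperbolic, these residues add up to zero. Hence $\sum_j{\rm ord}_c(\tilde g_j)\chi_j=0$ modulo $2$ for each $c$. Summing over $c$ gives $\sum_j m_j\chi_j=0$. By Lemma~\ref{rigid}, the integer $m_j$ is even whenever $v\in U_j$, so the exponents (\ref{other}) all lie in $\Lambda$. Their cosets are $\bar p_j+U_j+m_jv$, and the same lemma shows that the other end of the edge is special.
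\end{proof}

\begin{theorem}\label{large}
Let $V=\Sym^2(W)$ and $n\geq 6$. For the polynomial $f$ over $K=k^a(t_1,\ldots,t_{n-2})$ defined above, there are two $G(K)$-orbits on $V_f(K)$ with the following property: no $K$-morphism from an open subset of an affine space to $V_f$ takes values in both orbits at $K$-points. Consequently $V_f$ is not retract rational over $K$, and $k(V)$ is neither stably rational nor retract rational over $k(V)^G$.
\end{theorem}

\begin{proof}
We define the two orbits by tuples of monomials which do not involve $u$. For the first, take $p_j\in\Lambda$ with $\bar p_j\in B_j$. This tuple is special. It is hyperbolic by (\ref{monomial}), because every point lies in exactly two blocks. For the second, take $p_j\in\Lambda_j$ outside $\Lambda$ when $U_j\neq0$, and $p_j=0$ for the two singletons. This tuple is hyperbolic and is not special.

Suppose that a morphism takes values in both orbits. Restrict it to the line through the two points, and choose a coordinate $u$ on this line for which they are $0$ and $\infty$. We obtain $T\in V_f(O)$, where $O$ is the semi-local ring of $\mathbb P^1_K$ at $0$ and $\infty$. Lifting cyclic vectors for $T$ at the two points, we identify $W\otimes O$ with $L\otimes O$. The bilinear form becomes $\langle\;,\,\rangle_\alpha$ for some $\alpha\in(L\otimes O)^*$. This gives a hyperbolic tuple over $K(u)$, consisting of units, whose values at $0$ and $\infty$ are equivalent to our two tuples.

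Order the monomials lexicographically, comparing the powers of $u$ first. If lower powers of $u$ are declared larger, the leading tuple is that of the value at $0$, which is special. If higher powers are declared larger, it is that of the value at $\infty$, which is not special. This contradicts Lemma~\ref{newton} and proves the first assertion. By the discussion at the start of this section, $V_f$ is not retract rational.

Finally, $k(V)^G$ is generated by the coefficients of the characteristic polynomial. Suppose that $k(V)$ were retract rational over it. By spreading out, $V_{f_1}$ would be retract rational for every field-valued point $f_1$ of a dense open subset of the space of monic polynomials. The characteristic polynomials of the generators $\varphi(\beta)$ of $L$ are Zariski dense, so we could take $f_1$ to be one of them. But then $T\mapsto\varphi(T)$ is an isomorphism $V_f\rightarrow V_{f_1}$ over $K$, a contradiction.
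\end{proof}

\begin{thebibliography}{99}

\bibitem{AvM}
M.~Adler and P.~van Moerbeke, Linearization of Hamiltonian systems, Jacobi varieties and representation theory, {\it Adv.\ Math.} {\bf 38} (1980), 318--379.

\bibitem{BNR}
A.~Beauville, M.~S.~Narasimhan, and S.~Ramanan, Spectral curves and the generalised theta divisor, {\it J.\ Reine Angew.\ Math.} {\bf 398} (1989), 169--179.

\bibitem{BG}
M.~Bhargava and B.~H.~Gross, Arithmetic invariant theory, arXiv:1206.4774 (2012).

\bibitem{BG2}
M.~Bhargava and B.~H.~Gross, The average size of the $2$-Selmer group of Jacobians of hyperelliptic curves having a rational Weierstrass point, arXiv:1208.1007 (2012).

\bibitem{CKPR}
J.-L.~Colliot-Th\'el\`ene, B.~Kunyavski\u{\i}, V.~L.~Popov, and Z.~Reichstein, Is the function field of a reductive Lie algebra purely transcendental over the field of invariants for the adjoint action?, {\it Compositio Math.} {\bf 147} (2011), 428--466.

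\bibitem{FR}
M.~Florence and Z.~Reichstein, The rationality problem for forms of $\overline M_{0,n}$, {\it Bull.\ London Math.\ Soc.} {\bf 50} (2018), 148--158.

\bibitem{Ka}
N.~Karpenko, Canonical dimension of orthogonal groups, {\it Transform.\ Groups} {\bf 10} (2005), 211--215.

\bibitem{L2}
J.~Laga, Arithmetic statistics of Prym surfaces, arXiv:2101.07658 (2021).

\bibitem{L1}
J.~Laga, Graded Lie algebras, compactified Jacobians and arithmetic statistics, arXiv:2204.02048 (2022).

\bibitem{LR}
J.~Laga and B.~Romano, Families of curves in Vinberg representations, arXiv:2508.09607 (2025).

\bibitem{LT}
J.~Laga and J.~A.~Thorne, Kummers, spinors, and heights, arXiv:2507.06865 (2025).

\bibitem{MH}
J.~Milnor and D.~Husemoller, {\it Symmetric bilinear forms}, Springer Ergebnisse {\bf 73}, 1973.

\bibitem{Mu}
D.~Mumford, Prym varieties I, in {\it Contributions to analysis}, Academic Press, 1974, 325--350.

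\bibitem{Sc}
E.~F.~Schaefer, $2$-descent on the Jacobians of hyperelliptic curves, {\it J.\ Number Theory} {\bf 51} (1995), 219--232.

\bibitem{T1}
J.~A.~Thorne, Vinberg's representations and arithmetic invariant theory, {\it Algebra Number Theory} {\bf 7} (2013), 2331--2368.

\bibitem{T2}
J.~A.~Thorne, A remark on the arithmetic invariant theory of hyperelliptic curves, {\it Math.\ Res.\ Lett.} {\bf 21} (2014), 1451--1464.

\bibitem{Wa}
X.~Wang, Maximal linear spaces contained in the base loci of pencils of quadrics, arXiv:1302.2385 (2013).

\end{thebibliography}
\end{document}
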